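\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\cost{\mathrm{cost}}
\def\far{\mathrm{far}}
\def\home{\mathrm{home}}
\def\src{\mathsf{source}}
\def\snk{\mathsf{sink}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\title{Deterministic and Frugal Truthful Mechanisms for Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a {\em facility-location auction}, a buyer rents sites from which to
serve clients in a metric space. Each seller owns several sites and
privately knows their opening costs. The known polynomial-time mechanism
for this multidimensional problem, due to Minooei and Swamy, is randomised
and is truthful only in expectation. The mechanisms known to have a
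constant {\em frugality ratio} have to solve an NP-hard problem, even when
each seller owns a single site.

We give a deterministic truthful polynomial-time mechanism whose
approximation ratio and frugality ratio are both absolute constants,
however many sites each seller owns. We use a {\em local ratio} algorithm,
run without looking at the bids, to approximate the connection cost of all
sets of sites simultaneously by one minimum-cost flow problem. We then
bound the payments by {\em local optimality} with respect to this proxy.
The mechanism can enforce a limit on the number of sites, and no seller
gains by bidding under several names. For single-site sellers it has a
descending clock version with the same guarantees.
\end{abstract}

\section{Introduction}

An organisation that needs depots, clinics or base stations usually has to
obtain the sites from other parties. It would like every client to be close
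to an open facility, and it would like the facilities to be cheap. The
distances are public, but only the owner of a site knows what it costs to
make that site available. Moreover, one owner may control many sites, and
can overstate the cost of one in order to steer the buyer towards another.
The buyer therefore needs a procurement auction for agents with
{\em multidimensional} private information.

The VCG mechanism~\cite{v,c,g} is truthful in this setting, and its
payments are moderate. Following Archer and Tardos~\cite{at2}, one measures
this by the {\em frugality ratio}, which compares the buyer's outlay with
the cost of the best solution disjoint from the optimal one. For metric
facility location with single-site sellers, Talwar~\cite{t} proved that the
frugality ratio of VCG is at most 4, and Balkanski et al.~\cite{bdgt}
recently showed that it is exactly 3. However, VCG needs an optimal
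solution, and finding one is NP-hard.

Good approximation algorithms exist, but substituting one into VCG
generally destroys truthfulness~\cite{nr}. Minooei and Swamy~\cite{ms} get
around this by randomisation. Their 2-approximate mechanism outputs a
lottery whose marginals form an optimal fractional solution. It is truthful
for sellers who maximise expected profit, and no frugality bound is given
for it. This leaves two questions open. Can a {\em deterministic} truthful
mechanism achieve a constant approximation ratio in polynomial time? And can
a constant frugality ratio be achieved in polynomial time?

Elkind, Goldberg and Goldberg~\cite{egg} dealt with similar obstacles for
vertex cover with single-vertex agents. They obtain truthfulness by running
the local ratio algorithm of Bar-Yehuda and Even~\cite{be} in an order that
ignores the bids. They control the payments by observing that a solution
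only has to be {\em locally} optimal for this purpose: each winner's payment
is then at most the cost of a local replacement, and the replacements
overlap little. We too bound payments by local optimality. Our construction
also has a local ratio step, but at a different stage. Our local ratio
algorithm sees only public data, and its output is an {\em objective
function}. This function is close to the true one, it can be minimised
exactly, and its local replacements do not overlap at all.

\subsection{Our results}

\noindent{\bf Facility-location auctions\ }
We answer both questions affirmatively with one mechanism
(Theorem~\ref{thm:main}). It is deterministic and truthful, runs in
polynomial time, and has approximation ratio at most 92 and frugality ratio
at most 184. These bounds hold in every metric space, for every pattern of
ownership, and also when at most $k$ facilities may be opened. As far as we
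know, neither question had been settled before. Our constants are much
larger than those of~\cite{ms,bdgt}, and we do not claim that they are
optimal. The triangle inequality is essential: without it, even an
exponential approximation ratio is out of reach unless $P=NP$
(Theorem~\ref{thm:lower}).

\medskip
\noindent{\bf A proxy for the connection cost\ }
The main step is a structural result (Theorem~\ref{thm:proxy}). Up to a
factor of 92, the connection cost of every set of facilities is given by a
single flow network of polynomial size. This has further consequences.
\begin{enumerate}
\item Facilities are {\em substitutes} under the proxy
(Proposition~\ref{prop:subs}), although they are not under the true
connection cost, even on a line (Example~\ref{ex:line}).
\item A seller cannot profit by dividing its facilities among several
identities (Proposition~\ref{prop:names}).
\item For single-site sellers, the same approximation and frugality bounds
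are achieved by an obviously strategyproof clock auction
(Theorem~\ref{thm:clock}).
\end{enumerate}

\subsection{Related work on facility-location auctions}

Private opening costs were first considered by Archer and
Tardos~\cite{at1}, who treat special cases with one parameter per agent. The
papers closest to ours are~\cite{ms}, whose model we adopt,
and~\cite{t,bdgt}, whose benchmark we use. The other auctions
of~\cite{bdgt} exploit predicted costs; like VCG, they rely on exact
optimisation. Without incentives, the problem can be approximated within
1.488~\cite{li}, but not within 1.463 under standard complexity
assumptions~\cite{gk}; see also the recent preprint~\cite{hmm}. The large
literature in which {\em clients} report their locations concerns a
different model.

There are two familiar ways of simplifying an instance until it can be
solved exactly. Tree embeddings~\cite{frt} do not depend on the opening
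costs, but they lose a logarithmic factor. Rounding algorithms for matroid
median~\cite{kknss,s} lose only a constant, but their simplified instance is
built from an optimal fractional solution, so a seller can manipulate it.
Our proxy has neither drawback. Dobzinski et al.~\cite{dffp} study the
approximation of valuations by gross substitutes, and show that a constant
factor is impossible for coverage functions. Our result concerns costs
rather than values, and depends on the metric.

We borrow several tools. Clustering around disjoint neighbourhoods comes
from Shmoys, Tardos and Aardal~\cite{sta}. Cutting sorted fractional mass
into unit pieces, and charging each piece to the previous one, comes from
Shmoys and Tardos~\cite{st}. It is well known that network flows give rise
to substitutes~\cite{gp,mu}, and that substitutes lead to well-behaved VCG
payments~\cite{am,ysm} and to clock auctions~\cite{kc,mise}. We include the
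short proofs of the versions that we need.

\section{Preliminaries}\label{sec:prelim}

An instance has a set $\F=\{1,\dots,m\}$ of {\em facilities}, a set $J$ of
$n$ {\em clients} with demands $w_j>0$, and an integer $1\le k\le m$.
Distances $d$ on $\F\cup J$ are symmetric and non-negative, and satisfy the
triangle inequality. These data are public, and all input numbers are
rational. A set $S\subseteq\F$ is {\em feasible} if $1\le|S|\le k$; the case
$k=m$ is uncapacitated facility location. The {\em connection cost} of $S$
is
\[
d(S)=\sum_{j\in J}w_j\,d(j,S),\qquad\text{where }d(j,S)=\min_{f\in S}d(j,f).
\]
For any vector $x$ and set $A$ of indices we write $x(A)=\sum_{a\in A}x_a$.

The facilities are partitioned into at least two non-empty sets $\F_i$, one
for each agent $i$. (A site offered by several agents is represented by
several copies.) Agent $i$ privately knows the cost $c_f\ge0$ of each
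$f\in\F_i$. The {\em social cost} of $S$ is $\cost(S)=c(S)+d(S)$.

A {\em mechanism} receives a bid $b_f\ge 0$ for every facility, opens a
feasible set $O$, and pays $P_i$ to agent $i$, whose utility is
$P_i-c(O\cap\F_i)$. It is {\em truthful} if, whatever the others bid, each
agent maximises its utility by reporting all of its costs correctly. It is
{\em individually rational} if doing so always gives non-negative utility.
It has {\em approximation ratio} at most $\alpha$ if truthful bids always
lead to $\cost(O)\le\alpha\min_S\cost(S)$.

Call two feasible sets {\em rivals} if no agent owns a facility in both. Our
payment benchmark is
\[
\sigma(c)=\min_{F_1,F_2\text{ rivals}}\ \max\{\cost(F_1),\cost(F_2)\}.
\]
A truthful mechanism has {\em frugality ratio} at most $\phi$ if the buyer's
outlay $\sum_iP_i+d(O)$ never exceeds $\phi\,\sigma(c)$.

\begin{remark}
For single-site agents, the benchmark of~\cite{t,bdgt} is the cost of the
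cheapest solution disjoint from an optimal one. These two solutions are
rivals, so that benchmark is at least $\sigma(c)$ whenever it is defined.
Our upper bounds therefore apply to it too. We make no claim about the
equilibrium benchmarks of~\cite{kkt,egg}.
\end{remark}

\section{A proxy for the connection cost}\label{sec:proxy}

A {\em move} changes a set of facilities by closing at most one facility and
opening at most one. We allow a move to change nothing.

\begin{theorem}\label{thm:proxy}
There is a function $D$ on feasible sets, determined by the public data
alone, with the following properties.
\begin{itemize}
\item[(i)] $d(S)\le D(S)\le 92\,d(S)$ for every feasible $S$.
\item[(ii)] Given the instance, bids $b$ and a non-empty set
$\F'\subseteq\F$, one can find in polynomial time the minimum of $b(S)+D(S)$
over feasible $S\subseteq\F'$, and a set attaining it.
\item[(iii)] For any feasible $S$ and $T$ there is a finite collection
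$\mathcal{X}$ of moves in which each facility of $S\setminus T$ is closed
exactly once, each facility of $T\setminus S$ is opened exactly once, and
nothing else is opened or closed. There are also numbers $\gamma_e$,
$e\in\mathcal{X}$, with $\gamma(\mathcal{X})=D(T)-D(S)$. Applying any
subcollection $\mathcal{Y}\subseteq\mathcal{X}$ to $S$ gives a feasible set
$S^{\mathcal{Y}}$ with $D(S^{\mathcal{Y}})\le D(S)+\gamma(\mathcal{Y})$.
\end{itemize}
\end{theorem}

The proof occupies the rest of this section. For each radius, we replace the
clients by {\em posts} that carry prizes. Every open facility sends out a
token, which collects prizes at increasing radii, and $D$ charges for the
prizes that are left over. Part~(i) is Lemma~\ref{lem:sandwich}, and
parts~(ii) and~(iii) are Lemma~\ref{lem:flow}. Throughout, $\far(S,r)$
denotes the total demand of the clients $j$ with $d(j,S)>r$.

\subsection{A single radius}\label{sec:single}

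Fix $r>0$ and let $N(f)=\{j\in J: d(j,f)\le r\}$. A client is
{\em stranded} if it lies in no $N(f)$. The construction has three steps,
and all ties in it are broken by a fixed order.

\medskip\noindent{\bf Local ratio\ }
Give every facility residual weight 1, set $y_j=0$ for all clients, and call
every client {\em active} unless it is stranded. While there is an active
client, do the following. Let $a(f)$ be the total demand of the active
clients in $N(f)$. Among facilities with $a(f)>0$, let $g$ minimise the
ratio of residual weight to $a(f)$, and let $\epsilon$ be this minimum.
Subtract $\epsilon a(f)$ from the residual weight of every $f$, and add
$\epsilon w_j$ to $y_j$ for every active $j$. Declare $g$ to be {\em full},
and let $\theta_g$ be the sum of the values of $\epsilon$ so far. Deactivate
each active $j\in N(g)$, and set $\home(j)=g$.

A facility becomes full at most once. The numbers $\theta_g$ are positive,
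and are non-decreasing in the order of becoming full. The residual weight of
$f$ is always $1-y(N(f))$, so
\begin{equation}\label{eq:pack}
y(N(f))\le1\text{ for all }f,\text{ with equality if $f$ is full}.
\end{equation}
The {\em density} of a client that is not stranded is
$\rho_j=w_j/y_j=1/\theta_{\home(j)}$. No client of $N(f)$ is active after
$f$ becomes full, so
\begin{equation}\label{eq:dense}
\rho_j\ge1/\theta_f\quad\text{if $f$ is full and }j\in N(f).
\end{equation}

\medskip\noindent{\bf Clusters\ }
Scan the full facilities in the order in which they became full. If $N(f)$
meets $N(\ell)$ for some earlier leader $\ell$, attach $f$ to one such
$\ell$. Otherwise, make $f$ a {\em leader} and attach it to itself. Thus the
leaders have disjoint neighbourhoods. The {\em cluster} $K_\ell$ consists of
the clients whose home is attached to $\ell$. The clusters partition the
clients that are not stranded. A facility attached to $\ell$ is within $2r$
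of $\ell$ and became full no earlier than $\ell$, so
\begin{equation}\label{eq:cluster}
d(j,\ell)\le3r\quad\text{and}\quad\rho_j\le1/\theta_\ell
\qquad\text{for all }j\in K_\ell.
\end{equation}

\medskip\noindent{\bf Posts\ }
Consider a leader $\ell$ and let $Y=y(K_\ell)$. Partition $[0,Y)$ into
half-open intervals $I_j$ of length $y_j$, $j\in K_\ell$, arranged in order
of non-increasing density. Put $\rho(x)=\rho_j$ for $x\in I_j$, and
$\rho(x)=0$ for $x\ge Y$. For each $s=0,\dots,\lceil Y\rceil-1$, create a
post $p$ with {\em prize}
\[
\pi_p=\int_s^{s+1}\rho(x)\,dx.
\]
The prizes of the posts of $\ell$ sum to $w(K_\ell)$. The post with $s=0$ is
a {\em head}, and its {\em area} is $A_p=\{f\in\F:d(f,\ell)\le2r\}$. The
other posts are {\em tails}, and their area is
$A_p=\{f\in\F:d(f,\ell)\le4r\}$. The heads of all leaders form one
{\em layer}, and the tails form another.

\begin{lemma}\label{lem:match}
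Let $S$ be feasible, and let $X$ be the set of clients that are not stranded
and have $d(j,S)>r$. For each of the two layers, some of its posts can be
matched to distinct facilities of $S$, each post to a facility in its area,
so that the unmatched posts have total prize at most $w(X)$.
\end{lemma}

\begin{proof}
We assign to each post $p$ one unit of client mass, $(z_{pj})_{j\in J}$. If
$p$ is the head of $\ell$, let $z_{pj}=y_j$ for $j\in N(\ell)$. If $p$ is
the tail of $\ell$ with index $s$, let $z_{pj}$ be the length of
$I_j\cap[s-1,s)$ for $j\in K_\ell$. All other $z_{pj}$ are zero. We need
three facts.
\begin{itemize}
\item[(a)] $\sum_jz_{pj}=1$. For a head this is~\eqref{eq:pack}, and for a
tail it holds because $1\le s<Y$.
\item[(b)] Within a layer, $\sum_pz_{pj}\le y_j$. Indeed, different heads
use disjoint neighbourhoods, and different tails use different clusters or
disjoint intervals.
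\item[(c)] If $z_{pj}>0$, then $\pi_p\le\rho_j$, and every facility within
$r$ of $j$ belongs to $A_p$. For a head, \eqref{eq:cluster}
and~\eqref{eq:dense} give $\pi_p\le1/\theta_\ell\le\rho_j$, and
$d(j,\ell)\le r$. For a tail, $\pi_p\le\rho_j$ because $\rho(x)$ is
non-increasing, and $d(j,\ell)\le3r$.
\end{itemize}
Fix a layer. For each client $j$ with $d(j,S)\le r$, choose $g(j)\in S$
within $r$ of $j$. For $p$ in the layer and $f\in S$, put
$x_{pf}=\sum_{j:g(j)=f}z_{pj}$. By~(c), $x_{pf}>0$ implies $f\in A_p$.
By~(b) and~\eqref{eq:pack}, $\sum_px_{pf}\le y(N(f))\le1$. By~(a),
$\sum_fx_{pf}=1-\sum_{j\in X}z_{pj}\le 1$. Hence $x$ is a fractional
matching. By~(c) and~(b), the prize that it leaves unmatched is
\[
\sum_p\pi_p\Bigl(1-\sum_fx_{pf}\Bigr)=\sum_{j\in X}\sum_p\pi_pz_{pj}
\le\sum_{j\in X}\rho_jy_j=w(X).
\]
The bipartite matching polytope is integral, so some matching does at least
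as well.
\end{proof}

\subsection{Combining the radii}

Let $\delta$ and $\Delta$ be the smallest positive distance and the largest
distance between a client and a facility; if all these distances are zero,
put $\delta=\Delta=1$. Let $r_t=2^t\delta/24$, and let $h\ge0$ be the least
integer with $23r_{h+1}\ge\Delta$. Carry out the construction of
Section~\ref{sec:single} for each of $r_0,\dots,r_h$. Number the resulting
$L=2h+2$ layers $1,\dots,L$ by increasing radius, with the heads of each
radius before its tails.

A {\em routing} of a feasible set $S$ starts with one token at each facility
of $S$, and proceeds through the layers in order. In each layer, a token
either stays where it is, or {\em visits} one post $p$ of the layer whose
area contains its current position. In the latter case it then goes to any
facility of $A_p$. Tokens may share a position, but no post may be visited
twice.

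Given a routing, let $U_t$ be the total demand of the clients stranded at
radius $r_t$, plus the total prize of the unvisited posts of that radius.
Put $\beta_0=23r_1$ and $\beta_t=23r_t$ for $t\ge1$, so that
\begin{equation}\label{eq:sum}
\beta_0+\dots+\beta_t=23r_{t+1}.
\end{equation}
The proxy is defined by
\[
D(S)=\min_{\text{routings of }S}\ \sum_{t=0}^h\beta_tU_t.
\]
The options of a token depend only on its current position, which is why $D$
will be a flow problem. The next lemma shows that little is lost by
forgetting where a token started.

\begin{lemma}\label{lem:route}
Every routing of $S$ has $U_t\ge\far(S,23r_t)$ for all $t$. Some routing of
$S$ has $U_t\le2\,\far(S,r_t)$ for all $t$.
\end{lemma}

\begin{proof}
A visit to a head of radius $r$ displaces a token by at most $4r$, and a
visit to a tail by at most $8r$. So just before a token visits a post of
radius $r_t$, its distance from its starting point is at most
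$12(r_0+\dots+r_{t-1})+4r_t\le16r_t$. At that moment it is within $4r_t$ of
the post's leader $\ell$. By~\eqref{eq:cluster}, every client of $K_\ell$ is
then within $3r_t+4r_t+16r_t=23r_t$ of $S$.

Consequently, if $K_\ell$ contains a client with $d(j,S)>23r_t$, then no
post of $\ell$ is visited, and these posts contribute $w(K_\ell)$ to $U_t$.
Stranded clients contribute their demand in any case. This proves the first
claim.

For the second claim, take the matching of Lemma~\ref{lem:match} in every
layer. The token of $f$ visits the post matched to $f$, if there is one, and
then returns to $f$. Let $X$ be as in that lemma for $r=r_t$. Then $U_t$ is
at most the stranded demand plus $2w(X)$, whereas $\far(S,r_t)$ equals the
stranded demand plus $w(X)$.
\end{proof}

\begin{lemma}\label{lem:sandwich}
$d(S)\le D(S)\le92\,d(S)$ for every feasible $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:route},
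\[
\sum_{t=0}^h\beta_t\,\far(S,23r_t)\ \le\ D(S)\ \le\
2\sum_{t=0}^h\beta_t\,\far(S,r_t).
\]
Consider a client $j$ and let $x=d(j,S)$. If $x=0$, it contributes to
neither side. Otherwise $x\ge\delta>23r_0$. Let $t\le h$ be the largest
index with $x>23r_t$. By~\eqref{eq:sum}, the contribution of $j$ to the left
side is $23r_{t+1}w_j\ge xw_j$, where for $t=h$ we use $x\le\Delta$. Let
$t'\le h$ be the largest index with $x>r_{t'}$. The contribution of $j$ to
the right side is $46r_{t'+1}w_j=92r_{t'}w_j<92xw_j$. Now sum over $j$.
\end{proof}

\subsection{The flow network}

\begin{lemma}\label{lem:flow}
The function $D$ satisfies parts (ii) and (iii) of Theorem~\ref{thm:proxy}.
\end{lemma}

\begin{proof}
Take nodes $\src$ and $\snk$, a node $(f,\lambda)$ for each $f\in\F$ and
$0\le\lambda\le L$, and two nodes $p^-,p^+$ for each post $p$. The arcs are
as follows.
\begin{itemize}
\item For each $f$, an {\em opening arc} $\src\to(f,0)$ with capacity 1 and
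cost $b_f$.
\item For each post $p$ of radius $r_t$, an arc $p^-\to p^+$ with capacity 1
and cost $-\beta_t\pi_p$.
\item Arcs $(f,\lambda-1)\to(f,\lambda)$ and $(f,L)\to\snk$ for all $f$ and
$\lambda\ge1$, and arcs $(f,\lambda-1)\to p^-$ and $p^+\to(f,\lambda)$ for
each post $p$ of layer $\lambda$ and each $f\in A_p$. These have capacity
$m$ and cost 0.
\item An arc $\snk\to\src$ with lower bound 1, capacity $k$ and cost 0.
\end{itemize}
In an integral circulation that respects these bounds, the opening arcs that
carry flow form a feasible set $S$. Without its last arc the network is
acyclic, so the flow splits into $|S|$ paths, which describe a routing of
$S$. Conversely, every routing of a feasible set gives such a circulation.
At each radius, the stranded demand and the prizes together sum to $w(J)$.
The cost of the circulation is therefore
\[
b(S)+\sum_t\beta_tU_t-w(J)\sum_t\beta_t,
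\]
and the last term is a constant.

For part~(ii), delete the opening arcs of $\F\setminus\F'$ and compute an
integral minimum-cost circulation~\cite{amo}. The network has polynomial
size: $h=O(1+\log(\Delta/\delta))$, and a cluster has at most $|K_\ell|$
posts because $y_j\le1$. Its costs have polynomial length too. Indeed, the
numbers $\theta_f$ solve the equations
$\sum_{j\in N(f)}w_j\theta_{\home(j)}=1$, one for each full $f$, and this
system is triangular with a positive diagonal.

For part~(iii), set $b=0$, and let $\varphi_S$ and $\varphi_T$ be the
circulations of optimal routings of $S$ and $T$. By flow
decomposition~\cite[Chapter~3]{amo}, $\varphi_T-\varphi_S$ is a sum of unit
flows around simple cycles, each of which traverses an arc forwards only if
$\varphi_T>\varphi_S$ on that arc, and backwards only if
$\varphi_T<\varphi_S$. Let $\mathcal{X}$ be the collection of these cycles,
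and let $\gamma_e$ be the cost of cycle $e$. Then
$\gamma(\mathcal{X})=D(T)-D(S)$.

Say that a cycle opens $f$ if it traverses the opening arc of $f$ forwards,
and closes $f$ if it traverses it backwards. Each facility of
$T\setminus S$ is opened by exactly one cycle, each facility of
$S\setminus T$ is closed by exactly one, and no other opening arc is used. A
simple cycle leaves $\src$ at most once and enters it at most once, so it is
a move. Finally, add the cycles of $\mathcal{Y}$ to $\varphi_S$. The flow on
each arc stays between its values under $\varphi_S$ and $\varphi_T$, so all
bounds are respected. Hence $S^{\mathcal{Y}}$ is feasible and has a routing
of value $D(S)+\gamma(\mathcal{Y})$.
\end{proof}

This completes the proof of Theorem~\ref{thm:proxy}.

\section{Truthful mechanisms for facility location}

Our mechanism $\M$ is VCG for a buyer whose connection cost is $D$. Write
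$\Phi_b(S)=b(S)+D(S)$, and let $\Phi_b^{-i}$ be the minimum of $\Phi_b$ over
feasible sets disjoint from $\F_i$. The mechanism opens a feasible set
$O=O(b)$ that minimises $\Phi_b$, and pays
\[
P_i=b(O\cap\F_i)+\Phi_b^{-i}-\Phi_b(O).
\]
Ties are broken in favour of the least value of $\sum_{f\in O}2^f$. This
amounts to adding $\eta2^f$ to each $b_f$ when choosing $O$, for any
sufficiently small $\eta>0$. If $Q$ is a common denominator of the arc
costs, then $\eta=2^{-m-1}/Q$ will do.

\subsection{Upper bound}

\begin{theorem}\label{thm:main}
The deterministic mechanism $\M$ is truthful and individually rational, and
runs in polynomial time. Under truthful bidding, its output satisfies
$\cost(O)\le c(S)+92\,d(S)$ for every feasible $S$, so its approximation
ratio is at most $92$. Its frugality ratio is at most $184$.
\end{theorem}

The approximation ratio follows directly from
Theorem~\ref{thm:proxy}(i). The frugality ratio does not: each payment is a
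difference of two optimal values, and the errors in these differences could
add up over the agents. This is where we use local optimality. Call a
feasible set {\em locally optimal} for $b$ if no move turns it into a
feasible set with a smaller value of $\Phi_b$.

\begin{lemma}\label{lem:pay}
Let $O$ be locally optimal for $b$, let $F$ be feasible, and let $I$ be any
set of agents who own nothing in $F$. Then
\[
\sum_{i\in I}\bigl(\Phi_b^{-i}-\Phi_b(O)\bigr)\le\Phi_b(F)-\Phi_b(O).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:proxy}(iii) with $S=O$ and $T=F$. For a move
$e\in\mathcal{X}$, let $\kappa_e$ be $\gamma_e$, plus the bid of any
facility that $e$ opens, minus the bid of any facility that it closes. Then
$\kappa(\mathcal{X})=\Phi_b(F)-\Phi_b(O)$, and
\[
\Phi_b(O^{\mathcal{Y}})\le\Phi_b(O)+\kappa(\mathcal{Y})
\qquad\text{for all }\mathcal{Y}\subseteq\mathcal{X}.
\]
Taking $\mathcal{Y}=\{e\}$ and using local optimality, we get
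$\kappa_e\ge0$ for every $e$.

For $i\in I$, let $\mathcal{Y}_i$ consist of the moves that close a facility
of agent $i$. Since $F\cap\F_i=\emptyset$, these moves close all of
$O\cap\F_i$ and open nothing in $\F_i$. Hence
$\Phi_b^{-i}-\Phi_b(O)\le\kappa(\mathcal{Y}_i)$. A move closes at most one
facility, so the collections $\mathcal{Y}_i$ are disjoint, and
$\sum_{i\in I}\kappa(\mathcal{Y}_i)\le\kappa(\mathcal{X})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time follows from Theorem~\ref{thm:proxy}(ii). Fix an agent $i$
and bids $b$, and let $b'$ be obtained from $b$ by replacing the bids of $i$
with its true costs. The utility of $i$ is
\[
P_i-c(O(b)\cap\F_i)=\Phi_b^{-i}-\Phi_{b'}(O(b)).
\]
Neither $\Phi_b^{-i}$ nor the function $\Phi_{b'}$ depends on the bids of
$i$. Bidding truthfully makes $O(b)$ a minimiser of $\Phi_{b'}$, so it
maximises the utility and makes it non-negative.

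Now let $b=c$. For every feasible $S$, Theorem~\ref{thm:proxy}(i) gives
\[
\cost(O)\le\Phi_c(O)\le\Phi_c(S)\le c(S)+92\,d(S).
\]
Let $F_1$ and $F_2$ be rivals that attain $\sigma(c)$. Every agent owns
nothing in at least one of them, so we can partition the agents into two
groups and apply Lemma~\ref{lem:pay} to each. As $\Phi_c(O)\ge0$, this
yields
\begin{equation}\label{eq:rivals}
\Phi_c(O)+\sum_i\bigl(\Phi_c^{-i}-\Phi_c(O)\bigr)
\le\Phi_c(F_1)+\Phi_c(F_2).
\end{equation}
The left side equals $\sum_iP_i+D(O)$, which is at least the buyer's outlay.
The right side is at most $92\,\cost(F_1)+92\,\cost(F_2)\le184\,\sigma(c)$.
\end{proof}

\subsubsection*{Extensions}
Lemma~\ref{lem:route} treats each radius separately, so it also covers
connection costs $\sum_jw_j\,d(j,S)^u$ for a fixed positive integer $u$,
such as the $k$-means objective. Choose the coefficients so that
$\beta_0+\dots+\beta_t=(23r_{t+1})^u$. The proof of
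Lemma~\ref{lem:sandwich} then gives the factor $2\cdot46^u$ in place of 92,
and the other proofs are unchanged. The resulting mechanism has
approximation ratio at most $2\cdot46^u$ and frugality ratio at most
$4\cdot46^u$.

\subsection{Lower bound}

Without the triangle inequality, uncapacitated facility location still has a
logarithmic approximation algorithm. We show that deterministic truthful
mechanisms do far worse. The proof adapts an argument that Nisan and
Ronen~\cite{nr} gave for VCG-based mechanisms.

\begin{theorem}\label{thm:lower}
Suppose that connection costs need not satisfy the triangle inequality.
Unless $P=NP$, no deterministic truthful polynomial-time mechanism has
approximation ratio at most $\alpha=2^{m+n}$, even with two agents and
$k=m$.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be a graph with at least one edge. The clients are the edges,
with unit demands. Agent 1 owns a facility for each vertex, which serves the
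incident edges at cost 0 and the others at cost 1. Agent 2 owns one
facility, which serves each client at cost 1, and we fix its bid at 1. By
truthfulness, the payment to agent 1 depends only on the set $S\subseteq V$
bought from it. Call this payment $P(S)$.

Let $S$ be a minimum vertex cover, and let agent 1 have cost 0 on $S$ and
cost $\epsilon>0$ elsewhere. The optimum is 0, so the mechanism must buy a
vertex cover contained in $S$, that is, $S$ itself. By truthfulness,
$P(S)\ge P(S')-\epsilon|V|$ for every set $S'$ that is bought under some bid
of agent 1. Since $\epsilon$ is arbitrary, $P(S)\ge P(S')$.

Now give every vertex cost $\epsilon=1/(2\alpha|V|)$. The output has social
cost at most $1/2$, so it is a vertex cover $O$. Truthfulness gives
$P(O)-\epsilon|O|\ge P(S)-\epsilon|S|$, and hence $|O|\le|S|$. Thus one run
of the mechanism finds a minimum vertex cover.
\end{proof}

\section{Properties of the mechanism}

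We return to metric instances. We first show that facilities are substitutes
under $\M$ (Section~\ref{sec:subs}). We then consider sellers who use
several identities (Section~\ref{sec:names}), and an implementation by
descending prices (Section~\ref{sec:clock}).

\subsection{Substitutes}\label{sec:subs}

Under VCG, a facility can become a winner because a different facility
lowers its bid.

\begin{example}\label{ex:line}
Place facilities $A$, $B$, $C$ at the points $0$, $4$, $8$ of a line, and
clients of unit demand at $0$ and $8$. Let $k=3$. For the bids $(5,4,8)$,
the unique optimum is $\{B\}$, with cost $12$. For the bids $(5,4,5)$, it is
$\{A,C\}$, with cost $10$.
\end{example}

This cannot happen under $\M$.

\begin{proposition}\label{prop:subs}
If $b'\le b$, $b'_f=b_f$ and $f\notin O(b)$, then $f\notin O(b')$.
\end{proposition}

\begin{proof}
Add the same tie-breaking perturbation to $b$ and $b'$, so that $S=O(b)$ and
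$T=O(b')$ are unique minimisers. Suppose that $f\in T$. Apply
Theorem~\ref{thm:proxy}(iii), and let $e$ be the move that opens $f$. Let
$g$ be the facility that it closes; if there is none, read $b_g=b'_g=0$.
Applying $e$ alone to $S$ gives a feasible set other than $S$, so
$\gamma_e+b_f-b_g>0$. Applying all moves except $e$ gives a feasible set
other than $T$, on which $D$ is at most $D(T)-\gamma_e$, so
$-\gamma_e-b'_f+b'_g>0$. Adding the two inequalities gives $b'_g>b_g$, a
contradiction.
\end{proof}

\subsection{False-name bids}\label{sec:names}

The payments of $\M$ depend on who owns which facility, and the buyer may be
unable to tell that two bidders are the same company. The next proposition
shows that a seller has no reason to conceal this.

\begin{proposition}\label{prop:names}
Under $\M$, an agent who divides its facilities among several identities and
submits arbitrary bids does no better than by bidding truthfully under one
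identity.
\end{proposition}

\begin{proof}
Let $i$ be the agent and $b$ the resulting bid vector. The set $O=O(b)$ does
not depend on ownership. Let $F$ minimise $\Phi_b$ among feasible sets
disjoint from $\F_i$. Apply Lemma~\ref{lem:pay} to the declared ownership,
taking $I$ to be the set of identities of $i$. Their total payment is at
most $b(O\cap\F_i)+\Phi_b(F)-\Phi_b(O)$. This is what $i$ would be paid for
the same bids under one identity, so the claim follows from truthfulness.
\end{proof}

\subsection{A clock auction}\label{sec:clock}

Suppose that each agent owns one facility, and that costs are integers
between 0 and a known bound $2^B$. We use the price-adjustment process of
Kelso and Crawford~\cite{kc} with the price levels
$2^B,2^{B-1},\dots,2,1,0$.

Initially every facility is {\em live} and has price $q_f=2^B$. While some
live facility lies outside $O(q)$, pick the first such $f$. If $q_f=0$, drop
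$f$. Otherwise, offer it the next lower level. If it accepts, lower $q_f$ to
that level; if it refuses, drop it. A dropped facility is no longer live,
but it keeps its last price for the purpose of computing $O(q)$. When the
process stops, buy the live facilities at their prices.

\begin{theorem}\label{thm:clock}
This auction takes time polynomial in $B$ and the size of the instance, and
always buys a feasible set. It is an obviously dominant strategy, in the
sense of~\cite{osp}, to accept exactly those offers that cover one's cost.
If all agents do so, the approximation ratio is at most $92$ and the
frugality ratio is at most $184$.
\end{theorem}

\begin{proof}
There are at most $m(B+2)$ rounds. A facility is outside $O(q)$ when it is
dropped. After that its price is fixed and the other prices can only fall,
so by Proposition~\ref{prop:subs} it stays outside $O(q)$. Hence the final
live set is exactly $O=O(q)$, which is feasible.

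An agent who follows the stated strategy always has utility at least 0. An
agent who refuses an offer has utility 0, and one who accepts an offer below
its cost has utility at most 0. So the best outcome of a deviation is no
better than the worst outcome of the stated strategy, which is the
definition of obvious dominance.

Let $\hat c_f$ be the lowest level that is at least $c_f$, so that
$c\le\hat c\le2c$. At the end, $q_f=\hat c_f$ for $f\notin O$ and
$q_f\ge\hat c_f$ for $f\in O$. For any feasible $S$, the inequality
$\Phi_q(O)\le\Phi_q(S)$ therefore reads
\[
\Phi_{\hat c}(O)+\sum_{f\in O\setminus S}(q_f-\hat c_f)\le\Phi_{\hat c}(S).
\]
Thus $O$ minimises $\Phi_{\hat c}$, and
$q_f-\hat c_f\le\Phi_{\hat c}^{-i}-\Phi_{\hat c}(O)$ for the owner $i$ of
each $f\in O$. The derivation of~\eqref{eq:rivals} applies to $\hat c$ and
any minimiser of $\Phi_{\hat c}$, and each term of the sum there is
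non-negative. Hence, for all feasible $S$ and all rivals $F_1,F_2$,
\[
\cost(O)\le\Phi_{\hat c}(S)\qquad\text{and}\qquad
q(O)+d(O)\le\Phi_{\hat c}(F_1)+\Phi_{\hat c}(F_2).
\]
Both bounds follow, since
$\Phi_{\hat c}(S)\le2c(S)+92\,d(S)\le92\,\cost(S)$ for every feasible $S$.
\end{proof}

\end{document}
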